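# Unitary Quantum $V$-algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Each $sl_2$-triple in a simple Lie algebra gives a quantum $V$-algebra, obtained by removing the spin one currents from its $W$-algebra. We determine which of these algebras are unitary at large real level, for all reality conditions that come from real forms of the Lie algebra. Unitarity holds exactly when the triple is magical, the level is negative and, if the removed currents are non-abelian, their level is an integer. For every magical triple we obtain an infinite series of unitary algebras, together with unitary representations and their characters. The series include the quantizations of $V_4^{(1,2)}$ and of Bilal's $VB_2$-algebra.

## 1 Introduction

An extension of the Virasoro algebra can describe a reflection positive critical point only if its invariant Hermitian form is positive. For the Virasoro algebra itself, this requirement selects the discrete series below $c=1$ [1]. Thus a list of chiral algebras becomes a list of candidate universality classes only when their unitarity is understood. For reductions of current algebras, the situation is as follows.

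• **Local algebras.** Hamiltonian reduction attaches a $W$-algebra $W^k(\mathfrak g,f)$ to each nilpotent element $f$ of a simple Lie algebra $\mathfrak g$ [2]. The $W_3$-algebra is unitary for $c\ge2$ [3]. Kac, Möseneder Frajria and Papi [4] recently proved that every principal $W$-algebra is unitary at large central charge. They also proved that a simple $W$-algebra can be unitary at only *finitely many* levels if the triple of $f$ has a nonzero centralizer. The semiclassical obstruction is the negative norm of the spin one currents [5].

• **Nonlocal algebras.** Constraining these currents to zero gives the nonlocal $V$-algebras of non-abelian Toda theory [6]. Gomes, Mendonça da Silveira, Sotkov and Zimerman [7] included them in a classification of reduced current algebras. They proposed to quantize them by extracting from a $W$-algebra the part that commutes with its spin one currents.

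**Example 1.1. The $V_3^{(1,1)}$-algebra.** In [7] this programme is carried out for $sl_3$, and highest weight (*h.w.*) representations are found. The quantization of other types, among them $V_4^{(1,2)}$, is left open. Much is now known about the generators of such cosets and about their rational points [8, 9].

**Example 1.2. Noncompact cosets.** Removing a current of negative norm can restore positivity, as it does for the $SL(2,\mathbb R)/U(1)$ parafermions [10]. Björnsson and Hwang [11] treated strings on non-abelian cosets of Hermitian groups. They used the auxiliary current algebra of [12], and found that its level must be an integer.

• **The problem of unitarity of $V$-algebras.** We ask for which $(\mathfrak g,f,k)$ the spin one constraints remove *all* states of negative norm. The answer involves the magical triples, which Bradlow, Collier, García-Prada, Gothen and Oliveira [13] introduced to describe higher rank Teichmüller spaces. Every non-principal magical triple gives infinitely many unitary $V$-algebras, with unbounded central charge, although its $W$-algebra has only finitely many unitary levels. At large level there are no other cases.

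The theorem is stated in Section 2 and proved in Section 3. Positivity comes from the comparison of signature and Euler characteristic due to Frenkel, Garland and Zuckerman [14], used with an auxiliary sector as in [11]. The converse uses invariant theory and the sign of a quantum dimension.

## 2 Constrained current algebras and their real forms

Let $\mathfrak g$ be simple, with dual Coxeter number $h^\vee$ and invariant form $(\cdot|\cdot)$ for which long roots have square length 2. Fix a nonzero triple with $[x,e]=e$, $[x,f]=-f$, $[e,f]=2x$. Let $\mathfrak g_j$ be the eigenspaces of $\operatorname{ad}x$, and put
$$M_j=\mathfrak g_{-j}\cap\ker\operatorname{ad}f,\qquad \mathfrak c=M_0,\qquad M=\bigoplus_{j>0}M_j,\qquad \kappa=-k-h^\vee .$$
Let $C\subset\operatorname{Aut}\mathfrak g$ be the connected group of the centralizer $\mathfrak c$. Its irreducible modules are denoted by $U_\lambda$.

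The algebra $W=W^k(\mathfrak g,f)$ is freely generated by fields $w^a$ of spin $j+1$, for $a\in M_j$ [2]. The spin one fields $J^a$ form a current algebra $\hat{\mathfrak c}$. We write $\hat{\mathfrak c}_\pm$ for the span of the modes $J^a_{\pm n}$ with $n>0$.

A *real form* will mean a conjugate linear involution $\sigma$ of $\mathfrak g$ that fixes the triple. For real $k\ne-h^\vee$ it induces an involution $\phi$ of $W$. There is then a unique invariant Hermitian form with $(\mathbf 1,\mathbf 1)=1$, and its radical is an ideal [15]. For $u$ quasiprimary of spin $N$,
$$u_n^\dagger=\bar u_{-n},\qquad \bar u=e^{-\pi iN}\phi(u).\tag{1}$$

Following [7], we impose $J_n=0$ for $n\ge0$. The local sector of the *quantum $V$-algebra* is
$$V_k=P_0/\mathrm{rad},\qquad P_0=(W^{\hat{\mathfrak c}_+})^C,$$
where rad is the radical of the restricted form. Whenever the Sugawara tensor of $\hat{\mathfrak c}$ exists, $V_k$ is the simple quotient of the coset, with stress tensor $T_W-T_{\rm Sug}$. We call $V_k$ *unitary for $\sigma$* if its form is positive definite.

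When $\sigma$ is compact on $\mathfrak c$, the sectors that contain the nonlocal currents and their products are
$$\mathcal V_\lambda=P_\lambda/\mathrm{rad},\qquad P_\lambda=(W^{\hat{\mathfrak c}_+}\otimes U_\lambda^*)^C .$$

The triple is *magical* if all $j$ are integers and the following linear map $\tau_0$ is an automorphism of $\mathfrak g$:
$$\tau_0=1\ \text{ on }\mathfrak c,\qquad \tau_0=(-1)^{j+1}\ \text{ on the $sl_2$-module generated by }M_j\quad(j>0).\tag{2}$$
The involution used in [13] is $\tau_0e^{\pi i\operatorname{ad}x}$, so the two definitions agree.

Put $s=\exp\frac\pi2\operatorname{ad}(e-f)$, and let $\omega$ be a compact conjugation of $\mathfrak g$ with $\omega e=-f$. A magical triple has the *canonical real form* $\sigma_0=s^{-1}\omega\tau_0$, which is compact on $\mathfrak c$.

**Example 2.1. Principal triples.** These are magical and have $\mathfrak c=0$. Here $V_k$ is the simple principal $W$-algebra.

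**Example 2.2. The other magical triples.** They are classified in [13] and listed below. In each case $M$ is the sum of a trivial $\mathfrak c$-module, which gives local currents, and an orthogonal module $M'$, which gives nonlocal currents of a single classical spin $\Delta$.

The level of $\hat{\mathfrak c}$ is the form $k(a|b)+\operatorname{tr}_{\mathfrak g_{>0}}(\operatorname{ad}a\operatorname{ad}b)$ [2]. Normalize the long roots of $\mathfrak c$ to square length 2, and write this level as $-\ell-2\eta$, where $\eta$ is the dual Coxeter number of $\mathfrak c$. The trace equals $(\Delta-1)\operatorname{tr}_{M'}$, which gives the last column.

| $\mathfrak g$, $f$ | $\mathfrak c$ | $M'$ | $\Delta$ | local spins | $\ell$ |
|---|---|---|---|---|---|
| $sl_{2n}$, $[2^n]$, $n\ge2$ | $sl_n$ | adjoint | 2 | 2 | $2\kappa$ |
| $sp_{2n}$, $[2^n]$, $n\ge3$ | $so_n$ | $S^2_0$ | 2 | 2 | $4\kappa+4$ |
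| $so_{4n}$, $[2^{2n}]$, $n\ge2$ | $sp_{2n}$ | $\Lambda^2_0$ | 2 | 2 | $\kappa-2$ |
| $E_7$, $(3A_1)''$ | $F_4$ | 26 | 2 | 2 | $\kappa-6$ |
| $so_{2p-1+n}$, $[2p-1,1^n]$, $p,n\ge2$ | $so_n$ | vector | $p$ | $2,4,\dots,2p-2$ | $\kappa+3-n$ |
| $F_4$, $B_3$ | $sl_2$ | 5 | 4 | 2, 6 | $8\kappa+8$ |
| $E_6$, $D_4$ | $sl_3$ | 8 | 4 | 2, 6 | $2\kappa$ |
| $E_7$, $D_4$ | $sp_6$ | $\Lambda^2_0$ | 4 | 2, 6 | $\kappa-2$ |
| $E_8$, $D_4$ | $F_4$ | 26 | 4 | 2, 6 | $\kappa-6$ |

The subscript 0 means traceless. We read $so_3$ as $sl_2$, which doubles the entry for $\ell$ in the second and fifth rows. The two factors of $so_4$ have the same level. For $so_2$ we take $\eta=0$ and vector weights $\pm1$.

With $\rho$ the Weyl vector of $\mathfrak c$, put
$$t=\ell+\eta,\qquad h_\nu=\frac{(\nu,\nu+2\rho)}{2t}.$$
The table shows that $t>0$ when $\kappa>0$.

**Example 2.3. The $V_{n+1}^{(1,1)}$-algebras of [7].** These correspond to $sl_{n+1}$ and $f=[n,1]$, with $n\ge2$. The centralizer is abelian and the triple is not magical.

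For any triple, let $\mathcal F$ be the polynomial algebra on the creation modes $w^a_{-n}$, where $a\in M_j$, $j>0$ and $n\in j+1+\mathbb Z_{\ge0}$. It is graded by spin. Let $b_\nu(q)$ be the graded multiplicity of $U_\nu$ in $\mathcal F$.

**THEOREM.**

(1) *Let the triple be magical and $k<-h^\vee$. Suppose that $\mathfrak c$ is abelian or that $\ell$ is a non-negative integer. Then $V_k$ is unitary for $\sigma_0$. If $\lambda$ is integrable at level $\ell$ (no condition for abelian $\mathfrak c$), then $\mathcal V_\lambda$ is a unitary positive energy $V_k$-module, and*
$$\operatorname{Tr}_{\mathcal V_\lambda}q^{L_0}=\sum_w\det(w)\,q^{h_{w\cdot\lambda}}\,b_{w\cdot\lambda}(q).\tag{3}$$
*Here $w$ runs over the elements of the affine Weyl group of $\mathfrak c$, acting at shifted level $t$, for which $w\cdot\lambda=w(\lambda+\rho)-\rho$ is dominant. For abelian $\mathfrak c$ only $w=1$ occurs.*

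(2) *For every $(\mathfrak g,f)$ there is a number $k_0$ with the following property. If $k$ is real, $|k|>k_0$ and $V_k$ is unitary for some real form, then the hypotheses of* (1) *hold.*

(3) *The converse* (2) *holds for all $k<-h^\vee$ if $\mathfrak c$ is abelian. For a magical triple and the form $\sigma_0$, it also holds for all $k<-h^\vee$ if $\mathfrak c=sl_n$ and $M'$ is adjoint.*

The principal case of (1) is contained in [4]. The modules in (1) are orthogonal sums of irreducible unitary h.w. modules.

Subtracting the Sugawara central charge from that of $W$ [2] gives, for the triples in the table,
$$c=\dim\mathfrak g_0+\frac{12}{\kappa}\,|\rho_{\mathfrak g}+\kappa x|^2-\frac{t+\eta}{t}\dim\mathfrak c ,\tag{4}$$
with $x$ chosen dominant. Let $\mu$ be the highest weight of $M'$. If $\mu$ is integrable, (3) shows that the spin of the nonlocal currents is renormalized to $\Delta+h_\mu$.

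## 3 Unitarity of quantum $V$-algebras

We first compute the signature of $W$ by moving the level to $-\infty$. This requires that the form never degenerates on the way.

**Lemma 1.** *For $k<-h^\vee$ the algebra $W$ is simple, so its form is nondegenerate.*

*Proof.* We use Arakawa's equivariant $W$-algebra $\mathbf W$ [16, §6]. It is a simple vertex algebra containing a $\mathfrak g$-current algebra of level $-k-2h^\vee$. The non-negative modes of these currents act locally finitely, the positive ones act locally nilpotently, and the commutant is $W$. The projection below follows [17, Theorem 4.1].

Let $S_0$ be the Sugawara zero mode of these currents. Each vector lies in a submodule with a finite filtration by quotients of Weyl modules. The shifted level is $\kappa>0$, so $S_0$ is locally finite with non-negative eigenvalues. Its generalized null space is therefore killed by the positive modes. On that space $S_0$ is a positive multiple of the Casimir operator. Hence the generalized null space is $W$.

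Let $I\neq0$ be an ideal of $W$. By skew-symmetry, the ideal of $\mathbf W$ generated by $I$ is spanned by the vectors $v_{(n)}a$ with $v\in I$ and $a\in\mathbf W$. Thus $\mathbf 1=\sum_i v^i_{(n_i)}a^i$. The modes of the $v^i$ commute with $S_0$, so we may replace each $a^i$ by its projection to $W$. It follows that $\mathbf 1\in I$. ∎

• **The limit of large level.** Fix any real form $\sigma$. Cartan involutions extend from semisimple subalgebras, so we may choose $\omega$ to commute with $\sigma$. The form $\langle a,b\rangle=-(\omega a|b)$ is positive definite. The map $\tau=\omega s\sigma$ is a linear automorphism that fixes the triple. Define
$$\gamma=e^{\pi i(j+1)}\,\tau\quad\text{on }M_j,\qquad j\ge0.\tag{5}$$
Since $\tau^2=s^2=(-1)^{2j}$, this is a self-adjoint involution.

Let $\mathcal H$ be the polynomial algebra on $\hat{\mathfrak c}_-$. We extend $\gamma$ to $\mathcal H\otimes\mathcal F$ multiplicatively. We extend $\langle\cdot,\cdot\rangle$ as a Fock form, with a suitable positive normalization of each mode.

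**Lemma 2.** *$W$ is free over $U(\hat{\mathfrak c}_-)$. For $k<-h^\vee$ there are graded $C$-equivariant identifications $W\cong\mathcal H\otimes\mathcal F$ with $\hat{\mathfrak c}_-W=\mathcal H_{>0}\otimes\mathcal F$. Under them, the Hermitian form is continuous in $k$ and tends to $\langle\gamma\,\cdot,\cdot\rangle$ as $k\to-\infty$.*

*Proof.* The existence of the free field limit is known [9, §3]. We need its signs.

Put $\hbar=-1/k$ and $[u_\zeta v]=\sum_n\zeta^nu_{(n)}v/n!$. By [2, 18], the generators can be chosen continuously in $k$ so that
$$[w^a{}_\zeta w^b]=\hbar\{w^a{}_\zeta w^b\}+O(\hbar^2).$$
The bracket on the right is the Dirac bracket of the classical current algebra of level $-1$ on the slice $f+\ker\operatorname{ad}e$. The classical generators are quasiprimary and covariant under $C$ and $\sigma$. By projecting and averaging we arrange the same for the quantum generators.

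Now rescale $w^a$ by $\hbar^{-1/2}$. As $\hbar\to0$, only the constant terms of the classical brackets survive. These can be computed at the point $f$. There the current bracket is $((\operatorname{ad}f-\zeta)a|b)$, and the constraints are the currents along $[e,\mathfrak g]$.

For $a\in M_j$, define $a_n\in\mathfrak g_{n-j}$ in the $sl_2$-module generated by $a$ by $a_0=a$ and $[f,a_{n+1}]=a_n$. Then $a_{2j}=sa/(2j)!$. The bracket of $\sum_{n=0}^{2j}(-\partial)^na_n$ with any $b$ telescopes to
$$-\zeta^{2j+1}(sa|b)/(2j)!\,.$$
This vanishes on the constraints, because $[e,sa]=0$. It is therefore the constant term of the Dirac bracket. By (1),
$$(w^a,w^b)\longrightarrow-(2j+1)\,e^{-\pi i(j+1)}(s\sigma a|b)=(2j+1)\langle\gamma a,b\rangle .$$

Finally, take as a Poincaré–Birkhoff–Witt basis the symmetrized monomials in the currents, placed to the left of symmetrized monomials in the other generators. This gives the freeness and the identification. Wick's theorem gives the limit of the form. ∎

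• **The no-ghost theorem.** Let the triple be magical, $\sigma=\sigma_0$ and $\kappa>0$. The form is then invariant under the compact form $K$ of $C$. For a graded Hermitian $K$-module, let sig be the character of its positive part minus that of its negative part. Put
$$D_\pm=\prod_{n\ge1}\det\nolimits_{\mathfrak c}(1\pm q^n\operatorname{Ad}).$$
By (2) and (5), $\gamma=1$ on $M$ and $\gamma=-1$ on $\mathfrak c$. Lemmas 1 and 2 give, for every $\kappa>0$,
$$\operatorname{ch}W=\operatorname{ch}\mathcal F/D_-,\qquad \operatorname{sig}W=\operatorname{ch}\mathcal F/D_+ .\tag{6}$$

For now $\ell$ need not be an integer. Let $A_\lambda$ be the irreducible $\hat{\mathfrak c}$-module of level $\ell$ with top space $U_\lambda^*$, graded from zero. Give it its contravariant Hermitian form, positive on the top space.

Let $\Lambda$ be the Fock space of fermionic ghosts $b^a_{-n},c^a_{-n}$ with $n>0$. We use a Hermitian orthonormal basis of currents, and set $b_n^\dagger=b_{-n}$, $c_n^\dagger=c_{-n}$. The total current $J$ on $W\otimes A_\lambda$ has level $-2\eta$. Hence the relative BRST complex
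$$\mathcal K_\lambda=(W\otimes A_\lambda\otimes\Lambda)^C,\qquad Q=\sum c^a_{-n}J^a_n-\frac i2\sum f^{aa'a''}:c^a_{-m}c^{a'}_{-n}b^{a''}_{m+n}:$$
is defined [14]. The sums omit ghost zero modes. The operator $Q$ is self-adjoint. The form on $\mathcal K_\lambda$ is nondegenerate and pairs opposite ghost numbers.

**Lemma 3.** *The cohomology of $\mathcal K_\lambda$ lies in ghost number zero and is isometric to $\mathcal V_\lambda$.*

*Proof.* Filter the complex by the degree in $A_\lambda$ plus the total mode number of the $b$-ghosts. No term of $Q$ raises this degree. The terms that preserve it form the cochain differential of $\hat{\mathfrak c}_+$ in $W$ and the chain differential of $\hat{\mathfrak c}_-$ in $A_\lambda$. The filtration is finite in each total grade, and the associated graded cohomology is
$$\big(H^*(\hat{\mathfrak c}_+,W)\otimes H_*(\hat{\mathfrak c}_-,A_\lambda)\big)^C .$$

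By Lemma 1, $H^i(\hat{\mathfrak c}_+,W)$ is dual to $H_i(\hat{\mathfrak c}_-,W)$. By freeness it vanishes for $i>0$. So there is no cohomology in positive ghost number, and by self-duality there is none in negative ghost number.

In ghost number zero the displayed space is $P_\lambda$. It lies in filtration degree zero and consists of $Q$-closed vectors. Hence $P_\lambda$ maps onto $H^0$, preserving the forms. The form on $H^0$ is nondegenerate, so the kernel is the radical. ∎

*Proof of part (1).* The supercharacter of $\Lambda$ is $D_-^2$. The modes $b_{-n}\pm c_{-n}$ create states of opposite norm, so $\operatorname{sig}\Lambda=D_+D_-$.

Passing to cohomology preserves the Euler characteristic. It also preserves the signature, because $\operatorname{im}Q$ is isotropic with orthogonal complement $\ker Q$. Thus (6) and Lemma 3 give
$$\operatorname{ch}\mathcal V_\lambda=q^{h_\lambda}\!\int_K\operatorname{ch}\mathcal F\;D_-\operatorname{ch}A_\lambda,\qquad
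\operatorname{sig}\mathcal V_\lambda=q^{h_\lambda}\!\int_K\operatorname{ch}\mathcal F\;D_-\operatorname{sig}A_\lambda .\tag{7}$$
The factor $q^{h_\lambda}$ accounts for the subtraction of $T_{\rm Sug}$.

Under the hypotheses of (1), $A_\lambda$ is unitary. The two series in (7) then coincide, so $\mathcal V_\lambda$ is positive definite. The Weyl–Kac formula turns (7) into (3).

Also, $A_\lambda$ is then a module over the vertex algebra $A_0$, so $\mathcal K_\lambda$ is a differential module over $\mathcal K_0$. Null vectors of $P_0$ are $Q$-exact, and therefore act by zero on $\mathcal V_\lambda$. Hence $\mathcal V_\lambda$ is a $V_k$-module. ∎

• **Necessity of the magical condition.** We return to an arbitrary triple and real form. As $k\to+\infty$, the coset central charge behaves as $-12k(x|x)$, so the stress tensor has negative norm. It remains to consider $k<-h^\vee$.

The image of $C$ in $GL(M)$ is closed and reductive. It lies in $SL(M)$, because it is connected and preserves the nondegenerate form $(sa|b)$. Its orbits on bases of $M^*$ are therefore closed in $(M^*)^{\dim M}$, and invariant polynomials separate them. So an element of $GL(M)$ that fixes all these polynomials belongs to the image of $C$.

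These invariants form a finitely generated ring. It embeds in $\mathcal F^C$ if we use the first $\dim M$ creation modes of each field. Let $N_0$ bound the spins of its generators.

By Lemma 1, $P_0$ is the orthogonal complement of $(\hat{\mathfrak c}_-W)^C$ in $W^C$. By Lemma 2, the form on $(\hat{\mathfrak c}_-W)^C$ is nondegenerate in spins at most $N_0$ for all $k$ below some bound. This bound does not depend on $\sigma$, because nondegeneracy can be tested with the invariant bilinear form. In this range of spins and levels, $P_0$ has the signature of $\langle\gamma\,\cdot,\cdot\rangle$ on $\mathcal F^C$.

If $V_k$ is unitary, the involution $\gamma$ must therefore fix all the chosen generators. Thus $\gamma|_M=g|_M$ for some $g\in C$.

The automorphism $g^{-1}\tau$ acts on the $sl_2$-module generated by $M_j$, $j>0$, as the scalar $e^{-\pi i(j+1)}$. It preserves $(\cdot|\cdot)$, so every $j$ is an integer. For $a\in\mathfrak c$, the element $g^{-1}\tau a-a$ commutes with $M$. The elements of $\mathfrak c$ with this property form a proper ideal of $\mathfrak g$, which is zero. Hence $g^{-1}\tau=\tau_0$, and the triple is magical.

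Moreover $\sigma=\sigma_0g$, and $C$ acts trivially on $P_0$. We may therefore assume $\sigma=\sigma_0$ from now on.

If $\mathfrak c$ is abelian, Lemma 1 shows that its level is nondegenerate for every $k<-h^\vee$. Then $W$ is the tensor product of its Heisenberg Fock space with $W^{\hat{\mathfrak c}_+}$, compatibly with the forms. The argument above then needs no bound on $k$. This proves (2) and (3) for abelian $\mathfrak c$.

• **Quantization of the level.** Let the triple be magical, with $\mathfrak c$ non-abelian and $\kappa>0$. Let $N(\nu)$ be the lowest power of $q$ in $b_\nu$, and let $R$ be the root lattice of $\mathfrak c$.

Call two distinct dominant weights $\nu,\lambda$ *linked* if $t=p/p'$ is rational, in lowest terms, and
$$\nu+\rho=w(\lambda+\rho)+\xi,\qquad 0\ne\xi\in pR,\tag{8}$$
for some $w$ in the finite Weyl group. By the Kac–Kazhdan theorem [19], every composition factor of a Weyl module of level $\ell$, other than the top one, has a linked highest weight. Hence (7) takes the form
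$$\operatorname{ch}\mathcal V_\lambda=q^{h_\lambda}b_\lambda+\sum_\nu a_\nu\, q^{h_\nu}b_\nu,\qquad a_\nu\in\mathbb Z,\tag{9}$$
where $\nu$ is linked to $\lambda$ and $h_\nu>h_\lambda$. Put
$$\operatorname{qdim}U_\lambda=\prod_{\alpha>0}\frac{\sin\big(\pi(\lambda+\rho,\alpha)/t\big)}{\sin\big(\pi(\rho,\alpha)/t\big)} .$$

**Lemma 4.** *Let $U=U_\lambda$ be a representation of real type that occurs in $\mathcal F$. Suppose that*

(a) *$\operatorname{qdim}U<0$;*

(b) *$h_\nu+N(\nu)>h_\lambda+N(\lambda)$ for every $\nu$ in (9);*

(c) *no $U_\nu$ with $\nu$ linked to $0$ occurs in $U\otimes U$.*

*Then $V_k$ is not unitary for $\sigma_0$.*

*Proof.* We construct $Q$-closed vectors in $\mathcal K_0$ whose norms cannot all be non-negative.

*The factor in $W$.* Put $N=N(\lambda)$. Since $W^{\hat{\mathfrak c}_+}$ is dual to $W/\hat{\mathfrak c}_-W\cong\mathcal F$, the space $P_\lambda$ starts in spin $N$. Its vectors of that spin are therefore quasiprimary. By (b) and (9), the form on them is nonzero.

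The involution $u\mapsto\bar u$ commutes with $K$. We can thus find a copy of $U$ in $W_N^{\hat{\mathfrak c}_+}$, with a basis $u_a$ such that
$$\bar u_a=u_a,\qquad (u_a,u_b)=\epsilon\,\delta_{ab},\qquad \epsilon=\pm1 .$$
Define
$$X_n^{ab}=(u_a)_{N-n}u_b,\qquad G_{aba'b'}(r)=\sum_{n\ge0}(X_n^{a'b'},X_n^{ab})\,r^n .$$
For $n>2N$ the coefficient equals $(u_{b'},[(u_{a'})_{n-N},(u_a)_{N-n}]u_b)$. As in [4, §3], the commutator formula makes this a polynomial in $n$. Its leading term is $\epsilon^2\delta_{aa'}\delta_{bb'}\,n^{2N-1}/(2N-1)!$. Therefore
$$(1-r)^{2N}G_{aba'b'}(r)\longrightarrow\delta_{aa'}\delta_{bb'}\qquad(r\to1).\tag{10}$$

*The factor in $A_0$.* Let $\mathbb V$ be the vacuum Weyl module of level $\ell$. Define $y:\mathbb V\to U\otimes U$ by three rules: $y(\mathbf 1)_{ab}=\delta_{ab}$; the zero modes act on both factors; and every negative mode $J_{-n}$ acts as $J$ on the first factor. We seek $Y_n^{ab}\in\mathbb V_n$ with
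$$(Y_n^{ab},v)=y(v)_{ab}\qquad\text{for all }v\in\mathbb V_n .$$
For generic $t$ the solution is unique and rational in $t$. We claim that it has no pole at the given value of $t$.

Replace $\ell$ by $\ell+\varepsilon$ and work modulo $\varepsilon^i$, for any $i\ge1$. The radical of the contravariant form is a submodule with no vectors of degree zero. It has an exhaustive filtration by quotients of Weyl modules whose highest weights are linked to $0$. By (c) and induction along this filtration, $y$ vanishes on the radical. In a Smith normal form of the Gram matrix, each component of $y$ is thus divisible by the corresponding elementary divisor. This proves the claim.

We regard the $Y_n^{ab}$ as vectors of $A_0$, and put
$$\Psi_{aba'b'}(r)=(1-r)^{2h_\lambda}\sum_{n\ge0}(Y_n^{a'b'},Y_n^{ab})\,r^n .$$
This is the normalized four-point block in the vacuum channel. It satisfies the Knizhnik–Zamolodchikov equation [20]
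$$2t\,\Psi'=\Big(\frac{\Omega_{ab}}{r}+\frac{\Omega_{aa'}}{r-1}\Big)\Psi,\qquad \Psi(0)=\delta_{ab}\delta_{a'b'},\tag{11}$$
where $\Omega$ is the Casimir operator of the tensor product of the two indicated factors.

The Taylor coefficients of $\Psi$ are regular at the given $t$. For large $n$ they are fixed by a nonsingular recursion. So the series converges for $|r|<1$ and is continuous in $t$ near that value.

On invariant tensors, $\Omega_{aa'}$ is non-negative and its kernel is spanned by $\delta_{aa'}\delta_{bb'}$. Hence
$$\Psi(r)\longrightarrow\beta(t)\,\delta_{aa'}\delta_{bb'}\qquad(r\to1).$$
The coefficient $\beta$ is continuous in $t$. Indeed, it is obtained by pairing $\Psi$ with the solution of the adjoint equation that has exponent zero at $r=1$. That exponent is the largest one, so this solution has no resonance.

For irrational $t$, the number $\beta$ is the matrix element of the KZ associator between the two singlet channels. The Drinfeld–Kohno theorem, applied to the unknot [21], gives
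$$\beta(t)=1/\operatorname{qdim}U.\tag{12}$$
More precisely, it gives equality of the expansions in $1/t$, and both sides are meromorphic in $1/t$. By continuity, (12) holds at the given $t$.

*The closed vectors.* The families $X$ and $Y$ obey the same Ward identity,
$$J_mX_n^{ab}=\sum_{a'}J_{a'a}X^{a'b}_{n-m}\qquad(m>0),$$
and the matrix $J_{a'a}$ is antisymmetric. So the $C$-invariant vectors
$$\Xi_n=\sum_{i+j=n}\ \sum_{a,b}X_i^{ab}\otimes Y_j^{ab}$$
are killed by the positive modes of the total current. Tensored with the ghost vacuum, they are $Q$-closed.

If $V_k$ were unitary, Lemma 3 would give $(\Xi_n,\Xi_n)\ge0$ for all $n$. But (10), (12) and (a) give
$$\lim_{r\to1}(1-r)^{2N+2h_\lambda}\sum_n(\Xi_n,\Xi_n)\,r^n=\frac{(\dim U)^2}{\operatorname{qdim}U}<0 .\qquad∎$$

*End of the proof of part (2).* Suppose that $t$ is large and not an integer. Let $\theta$ be the highest root of a simple factor of $\mathfrak c$. Take $\lambda=m\theta$, where $m$ is the least integer with
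$$B:=(\lambda+\rho,\theta)=2m+\eta-1>t .$$
Then $U_\lambda$ is of real type and $B<t+2$. Up to bounded terms, $m=t/2$, $|\lambda|=t/\sqrt2$ and $h_\lambda=t/4$. We check the hypotheses of Lemma 4.

(a) We have $t<B<2t$. Every other positive root satisfies $0<(\lambda+\rho,\alpha)\le m+\eta<t$. Exactly one sine is negative, and none vanishes.

(c) Since $p'\ge2$, the vector $\xi$ in (8) has $|\xi|\ge2t$. Thus a weight linked to $0$ has length at least $2t-O(1)$. The weights of $U\otimes U$ have length at most $\sqrt2\,t+O(1)$.

(b) The adjoint module occurs in $\Lambda^2M'$, and hence in $\mathcal F$ at spin $2\Delta+1$. Taking powers of its highest weight vector gives
$$N(\lambda)\le(2\Delta+1)m,\qquad h_\lambda+N(\lambda)\le(\Delta+\tfrac34)t+O(1).\tag{13}$$
On the other hand, each mode of $M'$ has spin at least $\Delta$ and weight of length at most $|\mu|$. So
$$h_\nu+N(\nu)\ge\frac{|\nu|^2}{2t}+\frac{\Delta|\nu|}{|\mu|}.\tag{14}$$
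There are two cases.

(i) *$\mathfrak c$ is simply laced, or $p'\ge3$.* Then $|\xi|\ge2\sqrt2\,t$, so $|\nu|\ge3t/\sqrt2-O(1)$. The right side of (14) is at least
$$\Big(\frac94+\frac{3\Delta}{\sqrt2\,|\mu|}\Big)t-O(1).$$
This exceeds (13) if $|\mu|\le2$. The only other entry of the table is the five-dimensional module of $sl_2$, with $|\mu|=2\sqrt2$ and $\Delta\le4$. There $\frac94+\frac34\Delta>\Delta+\frac34$, as required.

(ii) *$\mathfrak c$ is not simply laced and $p'=2$.* Then $|\nu|\ge(2-1/\sqrt2)t-O(1)>1.29\,t$. If $|\mu|=1$, the right side of (14) exceeds $(0.83+1.29\Delta)t$, which suffices.

Otherwise $M'=S^2_0$ for $so_n$ with odd $n\ge5$, and $|\mu|=\Delta=2$. The right side of (14) then exceeds $2t$. In this case $U_{2\theta}$ occurs in $S^2M'$, so $N(\lambda)\le2m+3$. This improves the second bound in (13) to $\frac54t+O(1)$, which suffices.

Lemma 4 now shows that $t$, and hence $\ell$, is an integer. For large $\kappa$ it is positive. ∎

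*End of the proof of part (3).* Let $\mathfrak c=sl_n$ with $M'$ adjoint. Then $t=2\kappa+n>n$. Suppose that $t$ is not an integer, and choose $\lambda$ as above.

We have $t<B<t+2<2t$. The other positive roots satisfy $(\lambda+\rho,\alpha)\le m+n-2<t$. This gives (a).

Every nonzero vector of $R$ has product at least 2 with some root. So if $\nu$ is linked to a dominant weight $\lambda'$, then (8) gives
$$(\nu+\rho,\theta)\ge4t-(\lambda'+\rho,\theta)>2B-(\lambda'+\rho,\theta).$$
For $\lambda'=0$ this says $(\nu,\theta)>4m$, which gives (c). For $\lambda'=\lambda$ it says $(\nu,\theta)>2m$. Then $N(\nu)\ge\Delta(\nu,\theta)/2>\Delta m=N(\lambda)$, which gives (b). ∎

**Example 3.1. Quantum $VB_2$-algebra.** Bilal's algebra [6] corresponds to $so_5$ and $f=[3,1,1]$, with $\mathfrak c=so_2$. It is unitary for every $k=-3-\kappa<-3$. Its central charge and the spins of its two nonlocal currents are
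$$c=39+12\kappa+\frac{30}{\kappa},\qquad s^\pm=2+\frac1{2(\kappa+1)} .$$
The sector of charge $n\in\mathbb Z$ is unitary, with character $q^{n^2/(2\kappa+2)}b_n(q)$.

**Example 3.2. Quantum $V_4^{(1,2)}$-algebra.** Take $sl_4$ and $f=[2,2]$, and constrain all three spin one currents. The stress tensor and three nonlocal currents of classical spin 2 remain. For $k<-4$ this algebra is unitary for $\sigma_0$ exactly at the points
$$k=-4-\frac\ell2,\qquad c=52+6\ell+\frac{120}\ell-\frac6{\ell+2},\qquad \ell=1,2,\dots$$
The sectors of integer isospin $i\le\ell/2$ are unitary. By (3), their lowest dimensions are
$$2i+\frac{i(i+1)}{\ell+2}.$$
By contrast, the simple $W$-algebra of this triple is unitary only at $k=-2$ and $k=-\frac32$ [4].

**Example 3.3. Quantum $V_{n+1}^{(1,1)}$-algebras.** By part (3), for $n\ge2$ they are not unitary at any $k<-n-1$, for any real form. For $V_3^{(1,1)}$ the central charge is $-6(k+1)^2/(k+3)$ [7], so this covers every real level with $c>0$.

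The theorem settles the unitarity of all these $V$-algebras at large level, for reality conditions inherited from $\mathfrak g$. We have not considered involutions of $V_k$ that might fail to come from $\mathfrak g$. Apart from the cases in part (3), we have also not excluded further unitary points with $|k|\le k_0$. A classification of all unitary h.w. representations of the magical $V$-algebras remains open.
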